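\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\boldsymbol u_0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rm}{Rm}
\renewcommand{\Pr}{\operatorname{Pr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Exponential stabilization by sums over the deck group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schenck's theorem on exponential stabilization
without geometric control in negative curvature. His limit formula for the
topological pressure is obtained by exchanging two infima, without entropy
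or equilibrium states. The energy decay is obtained by summing Hadamard's
parametrix over the deck group, without semiclassical analysis.
\end{abstract}
\maketitle

\section{Introduction}

How fast does a wave lose its energy when it is damped only in part of
space? Let $(M,g)$ be a compact connected Riemannian manifold of dimension
$d\ge2$ without boundary, and let $a\in C^\infty(M)$ be nonnegative and not
identically zero. We consider
\begin{equation}\label{eq:DWE}
Lu=0,\qquad L=\partial_t^2-\Delta+2a\partial_t,
\end{equation}
with data $\bu=(u,\partial_tu)|_{t=0}$ in $\cH^s=H^{1+s}(M)\times H^s(M)$.
The energy
$E(u,t)=\frac12(\|\nabla u\|_{L^2}^2+\|\partial_tu\|_{L^2}^2)$
is nonincreasing.

Uniform exponential decay on $\cH^0$ holds exactly when every geodesic
enters $\{a>0\}$ \cite{RT,BLR,Leb}. When this geometric control condition
fails, one can still ask for exponential decay on $\cH^s$, $s>0$.
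Hyperbolicity of the undamped geodesics is not enough: in an example of Burq
and Christianson \cite{BC} with one undamped hyperbolic closed geodesic, the
optimal rate is $e^{-c\sqrt t}$. Schenck \cite{Sch11} obtained exponential
decay in negative curvature.

\begin{thm}[Schenck]\label{thm:basic}
Let $M$ have negative sectional curvature and let $\gamma$ be a closed
geodesic. There is $\eps_0>0$ with the following property. Suppose that $a$
vanishes on $\gamma$ and is positive at all points at distance $>\eps_0$
from $\gamma$. Then, for every sufficiently large $\beta$, the number $G$
attached to $\beta a$ by \eqref{eq:gap} is positive, and for all $s>0$ and
$0<\eps<G$ the solutions of $(\partial_t^2-\Delta+2\beta a\partial_t)u=0$
satisfy
\begin{equation}\label{eq:decay}
E(u,t)\le C\,e^{-2\min(1,s/d)(G-\eps)t}\,\|\bu\|_{\cH^s}^2,\qquad t\ge0,
\end{equation}
with $C$ independent of $u$ and $t$.
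\end{thm}

Thus the decay is exponential for every $s>0$, with rate at least $G-\eps$
for $s>d/2$. These are the two assertions of \cite[Theorem 1]{Sch11}. There
$\beta$ runs along a sequence and $a$ vanishes on a neighbourhood of
$\gamma$. Since $a$ is a function on $M$, we read that neighbourhood as a
subset of $M$, as in the figure of \cite{Sch11}. On surfaces, exponential
decay is now known for every damping \cite{Jin,DJN}, by much harder
arguments based on the fractal uncertainty principle.

Schenck's proof combines a limit formula for the pressure, which is the main
result of \cite{Sch11}, with a decay criterion quoted from \cite{Sch10}.
They are Theorems \ref{thm:limit} and \ref{thm:criterion} below. We give new
proofs of both, using the same finite sum over the deck group.
Sections \ref{sec:limit} and \ref{sec:tube} replace the argument of
\cite{Sch11}. The rest of the paper proves the criterion that it quotes.

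\subsection{Topological pressure}
From now on the curvature is negative. Let $\Phi^t$ be the unit speed
geodesic flow on $X=S^*M$, equipped with the Sasaki metric, and let
$\pi:X\to M$ be the projection. Functions on $M$ are regarded as functions
on $X$. For $f\in C(X)$ put $S_nf=\int_0^nf\circ\Phi^t\,dt$.

A set is \emph{$(\eta,n)$-separated} if the orbits of any two of its points
are more than $\eta$ apart at some time in $[0,n]$. The pressure of $f$ on a
nonempty compact invariant set $Y\subset X$ is
\[
\Pr_Y(f)=\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log Q_n(\eta),
\qquad Q_n(\eta)=\sup_{\mathcal S}\sum_{\rho\in\mathcal S}e^{S_nf(\rho)},
\]
where $\mathcal S$ runs over the $(\eta,n)$-separated subsets of $Y$. We
write $\Pr=\Pr_X$.

Let $J^u_t(\rho)$ be the inverse of the Jacobian of $d\Phi^t$ on the
unstable space at $\rho$, and let $J^u=J^u_1$. The Anosov property and the
chain rule give
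\begin{equation}\label{eq:Ju}
J^u_t\le Ce^{-ct}\quad(t\ge0,\ c>0),\qquad S_n\log J^u=\log J^u_n+O(1).
\end{equation}
In \cite{Sch11} the damping enters through $\bar a=S_1a$, and $S_n$ is a
discrete sum. For the potentials considered there, this changes $S_n$ by a
bounded amount and leaves the pressure unchanged. The same is true of a
change of metric on $X$.

\subsection{From pressure to energy decay}\label{sec:spec}
Put $P(z)=z^2+2az-\Delta:H^2\to L^2$. We recall its elementary spectral
theory (see \cite{Leb}). It is Fredholm of index zero, and $P(z)^{-1}$ is
meromorphic on $\mathbb C$. By integration by parts and unique continuation,
the only pole in $\Re z\ge0$ is $0$. Since $\int_Ma>0$, this pole is simple
and its residue takes values in the constants. With
$a^u=-a+\frac12\log J^u$, set
\begin{equation}\label{eq:gap}
G=\min\bigl(|\Pr(a^u)|,\
\inf\{|\Re z|:\ z\ne0\text{ is a pole of }P(z)^{-1}\}\bigr).
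\end{equation}
This is the constant of \cite{Sch11}, where the spectral parameter is $iz$.

\begin{thm}[Schenck]\label{thm:criterion}
If $\Pr(a^u)<0$, then $G>0$ and the solutions of \eqref{eq:DWE} satisfy
\eqref{eq:decay} for all $s>0$ and $0<\eps<G$.
\end{thm}

The proof in \cite{Sch10} (see also \cite{Non}) splits a semiclassical
propagator into microlocal pieces indexed by words of logarithmic length. It
bounds each piece by a hyperbolic dispersion estimate, following
\cite{Ana,NZ}. It also gives the rate $2(G-\eps)$ for $s\ge d/2$, which is
not part of Theorem \ref{thm:basic} and which we do not pursue.

We instead write down an approximate inverse of $P(z)$. The use of
Hadamard's parametrix on the universal cover is due to B\'erard \cite{Ber},
who bounded its coefficients exponentially in the distance; see also
\cite{Bon}. The point here is that their ratios to the first coefficient
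grow only polynomially. The parametrix can therefore be summed over the
whole deck group, and the sum is controlled by the pressure. Summing
geometric optics waves under a convergence condition is Ikawa's idea in
obstacle scattering \cite{Ika}. Hadamard's parametrix and the pressure were
combined in \cite{JPT} to study the remainder in Weyl's law.

\subsection{Main result}
Let $a_0$ be the minimum of $\int a\,d\mu$ over the flow-invariant
probability measures $\mu$ on $X$, and call $\mu$ \emph{minimizing} if it
attains $a_0$. Let $\cK$ be the closure of the union of the supports of the
minimizing measures. It is nonempty, compact and invariant.

\begin{thm}\label{thm:limit}
For every $f\in C(X)$,
\[
\lim_{\beta\to+\infty}\bigl(\Pr(f-\beta a)+\beta a_0\bigr)=\Pr_\cK(f).
\]
\end{thm}

The main result of \cite{Sch11} is the case $f=\frac12\log J^u$, along a
sequence $\beta_n$. Theorems \ref{thm:criterion} and \ref{thm:limit} have
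the following immediate consequence.

\begin{cor}\label{cor}
If $\Pr_\cK(\frac12\log J^u)<0$, then the conclusions of Theorem
\ref{thm:criterion} hold for the damping $\beta a$, for all large $\beta$.
\end{cor}

Schenck's proof of Theorem \ref{thm:limit} is the usual zero temperature
argument of ergodic optimization; compare \cite{CLT,DK}. It needs the
variational principle, equilibrium states and the upper semicontinuity of
entropy. Ours needs none of them. It rests on the fact that the pressure is
an infimum of finite sums, in which a penalty can be sent to infinity term
by term.

The description of entropy and pressure by sums over the deck group goes
back to Manning \cite{Man} and Ruelle \cite{Rue}; see \cite{Moy} for a
recent account. Lemma \ref{lem:bounded} is a form of Bousch's subordination
principle \cite{Bou}, in the spirit of Morris \cite{Mor}. It replaces the
identity $a|_\cK=a_0$ used in \cite{Sch11}, whose proof applies when
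$a_0=0$.

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

Let $\tM$ be the universal cover, $\Gamma$ the deck group, and $D\subset\tM$
a closed ball whose translates cover $\tM$. We lift functions and sets
without changing notation. For $n\ge1$ and $h\in\Gamma$ let
\[
X_n(h)=\{\rho\in S^*\tM:\ \pi\rho\in D,\ \pi\Phi^n\rho\in hD\}.
\]
These sets are compact, and for each $n$ only finitely many are nonempty.
With the convention $\max_\emptyset=0$, put
\[
Z_n(Y,f)=\sum_{h\in\Gamma}\ \max_{X_n(h)\cap Y}e^{S_nf}.
\]

\begin{lem}\label{lem:count}
$\displaystyle\Pr_Y(f)=\lim_{n\to\infty}\frac1n\log Z_n(Y,f)
=\inf_{n\ge1}\frac1n\log Z_n(Y,f)$.
\end{lem}

\begin{proof}
If $\rho\in X_{n+m}(h)$ and $\pi\Phi^n\rho\in kD$, then $\rho\in X_n(k)$ and
$k^{-1}\Phi^n\rho\in X_m(k^{-1}h)$. Hence $Z_{n+m}\le Z_nZ_m$, so the limit
exists and equals the infimum. It remains to compare $Z_n$ with $Q_n(\eta)$,
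for $\eta$ smaller than the injectivity radius.

The distance between two geodesics of $\tM$ is convex. So there is
$\delta>0$ such that segments of length $n\ge1$ with $\delta$-close
endpoints have $\eta$-close tangent vectors throughout. If $D$ is covered by
$N$ sets of diameter $\delta$, each $X_n(h)$ contains lifts of at most $N^2$
points of a separated set. Thus $Q_n(\eta)\le N^2Z_n$.

Conversely, choose a maximizer $\rho_h$ for each nonzero term of $Z_n$. If
the orbits of $\rho_h$ and $\rho_{h'}$ stay $\eta$-close in $X$ during
$[0,n]$, then some $k\in\Gamma$ satisfies
$\dist(\pi\Phi^t\rho_h,k\pi\Phi^t\rho_{h'})\le\eta$ on $[0,n]$. Both $k$ and
$h^{-1}kh'$ then lie in the finite set
$A=\{k\in\Gamma:\dist(D,kD)\le\eta\}$. Given $h$, this leaves at most
$|A|^2$ values of $h'$, including $h$. The $\rho_h$ can therefore be split
greedily into $|A|^2$ separated families, and $Z_n\le|A|^2Q_n(\eta)$.
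\end{proof}

\begin{lem}\label{lem:bounded}
Let $b=a-a_0$. There is $C\ge0$ such that, for all $n\ge0$, $S_nb\ge-C$ on
$X$ and $S_nb\le C$ on $\cK$.
\end{lem}

\begin{proof}
When $a_0=0$, which is all that Theorem \ref{thm:basic} needs, we have
$b\ge0$ on $X$ and $b=0$ on $\cK$, so $C=0$ works.

In general we use the standard closing property of the geodesic flow, that
is, specification together with bounded distortion \cite{Bow,FH}: for a
Lipschitz function $b$ there is $C$ such that every $S_nb(\rho)$ is within
$C$ of the integral of $b$ over some closed orbit. That integral is
nonnegative by the definition of $a_0$, so $S_nb\ge-C$.

The Borel function $U=\inf_{n\ge0}S_nb$ thus takes values in $[-C,0]$. It
satisfies $U\le S_nb+U\circ\Phi^n$. The two sides have the same integral
against any minimizing measure $\mu$, so they agree $\mu$-almost everywhere.
Hence $S_nb\le C$ almost everywhere, and by continuity on $\supp\mu$ and on
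$\cK$.
\end{proof}

We now prove the theorem, which says that $\Pr(f-\beta b)\to\Pr_\cK(f)$.
Lemma \ref{lem:bounded} gives $Z_n(X,f-\beta b)\ge e^{-\beta C}Z_n(\cK,f)$,
so $\Pr(f-\beta b)\ge\Pr_\cK(f)$ for all $\beta\ge0$.

For the upper bound we first use the penalty $\psi=\dist(\cdot,\cK)$ in
place of $b$. The function $S_n\psi$ is continuous and nonnegative, and
vanishes exactly on $\cK$. So, by compactness, $Z_n(X,f-\lambda\psi)$
decreases term by term to $Z_n(\cK,f)$ as $\lambda\to\infty$. Exchanging two
infima, we get
\begin{equation}\label{eq:swap}
\inf_{\lambda>0}\Pr(f-\lambda\psi)
=\inf_{n\ge1}\inf_{\lambda>0}\frac1n\log Z_n(X,f-\lambda\psi)=\Pr_\cK(f).
\end{equation}

It remains to compare the two penalties. Fix $\lambda,\delta>0$. We claim
that for all large $\beta$, with $N=\lceil\beta^2\rceil$,
\begin{equation}\label{eq:compare}
\lambda S_N\psi\le\delta N+\beta S_Nb\quad\text{on }X.
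\end{equation}
Otherwise there are $\beta_j\to\infty$ and orbit segments of lengths
$N_j=\lceil\beta_j^2\rceil$ whose normalized time measures $\mu_j$ satisfy
\[
\lambda\int\psi\,d\mu_j>\delta+\beta_j\int b\,d\mu_j
\ge\delta-C\beta_j/N_j .
\]
Along a subsequence, $\mu_j$ converges weakly to an invariant measure $\mu$.
Dividing the first inequality by $\beta_j$ shows that $\mu$ is minimizing,
hence supported in $\cK$. The left side then tends to $0$ and the right side
to $\delta$, a contradiction.

Summing \eqref{eq:compare} over consecutive blocks of length $N$ gives
$\Pr(f-\beta b)\le\Pr(f-\lambda\psi)+\delta$ for all large $\beta$. With
\eqref{eq:swap}, this proves Theorem \ref{thm:limit}.\qed

\section{Application to the damped wave equation}

\subsection{Proof of Theorem \ref{thm:basic}}\label{sec:tube}
Let $\Lambda\subset X$ be the union of the two oriented orbits over
$\gamma$. Let $\mathcal N_\eps$ be the compact set of $\rho$ whose whole
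geodesic stays within distance $\eps$ of $\gamma$. A geodesic contained in
$\gamma$ is tangent to it somewhere, because transverse crossings are
isolated. So $\mathcal N_\eps$ decreases to $\Lambda$ as $\eps\to0$. A
hyperbolic closed orbit has a neighbourhood containing no other complete
orbit. Hence $\mathcal N_{\eps_0}=\Lambda$ for some $\eps_0>0$.

For $a$ as in the theorem, $a_0=0$ and $a$ vanishes on the invariant set
$\cK$. Thus $\cK\subset\mathcal N_{\eps_0}=\Lambda$. Only finitely many
lifts of $\gamma$ meet $D$, so $Z_n(\cK,\frac12\log J^u)$ has a bounded
number of nonzero terms. Each is $O(e^{-cn/2})$ by \eqref{eq:Ju}. Therefore
$\Pr_\cK(\frac12\log J^u)<0$, and Corollary \ref{cor} applies.\qed

\subsection{An approximate inverse}
We turn to Theorem \ref{thm:criterion}. Unmarked norms are those of
$L^2(M)$, and a hat denotes the Laplace transform $\int e^{-zt}(\cdot)\,dt$.
Fix a smooth function $\theta(t)$ equal to $0$ for $t\le2$ and to $1$ for
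$t\ge3$.

\begin{prop}\label{prop}
Let $\Pr(a^u)<\sigma<1$. If $\sigma\le\Re z\le1$ and $|z|$ is large, then
$P(z)$ is invertible and $\|P(z)^{-1}\|\le C|z|^{(d-3)/2}$.
\end{prop}

For $x,y\in\tM$ write $r=\dist(x,y)$. For $\tau\in[0,1]$, let $x_\tau$ be
the point of the segment $[y,x]$ at distance $\tau r$ from $y$. Let $\Theta$
be the volume density at $x$ in normal coordinates centred at $y$.

Call a smooth function of $(t,x)$ \emph{tame} if it and each of its
covariant derivatives in $(t,x)$ are bounded by polynomials in $|t|+r$,
uniformly in the parameters $y$ and $\tau$. The functions $t$ and $a$ are
tame. The following lemma is proved in the appendix.

\begin{lem}\label{lem:geom}
{\rm(i)} If $F(t,x)$ is tame, so is $F(\tau t,x_\tau)$.

{\rm(ii)} The functions $r^2$ and $\log\Theta$ are tame.

{\rm(iii)} If $r\ge1$ and $\rho$ is the initial direction of $[y,x]$, then
$\Theta^{-1}\le Cr^{d-1}J^u_r(\rho)$.
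\end{lem}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: Hadamard's parametrix.} Let $j_\alpha(q)=q_+^\alpha/\alpha!$,
continued analytically in $\alpha$. In normal coordinates at $y$, consider
the Riesz distributions
\[
E_\nu=c_d\,4^{-\nu}j_{\nu-(d-1)/2}(t^2-r^2),\quad
\text{supported in }t\ge r.
\]
They are holomorphic in $\Re\nu>-1$. If $\Box$ is the flat wave operator,
the constant $c_d$ is chosen so that $\Box E_0=\delta_{(0,y)}$. For large
$\Re\nu$,
\[
\Box E_\nu=\nu E_{\nu-1},\qquad2\partial_tE_\nu=tE_{\nu-1},\qquad
2\partial_rE_\nu=-rE_{\nu-1};
\]
see \cite[\S17.4]{Hor}. Put $W=t\partial_t+r\partial_r$ and
\[
\varphi=-\tfrac12\log\Theta-t\int_0^1a(x_\tau)\,d\tau,
\quad\text{so that}\quad W\varphi=-\tfrac12r\partial_r\log\Theta-ta .
\]
On radial functions, $\Delta$ is the flat Laplacian plus
$(\partial_r\log\Theta)\partial_r$. The Leibniz rule therefore gives, for
smooth $w$,
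\begin{equation}\label{eq:transport}
L(e^\varphi wE_\nu)=e^\varphi(Ww+\nu w)E_{\nu-1}+L(e^\varphi w)E_\nu .
\end{equation}
By analytic continuation this holds for $\nu>0$. For $w=1$ the first term on
the right is $e^\varphi\Box E_\nu$, which equals $\delta_{(0,y)}$ at
$\nu=0$. Define $w_0=1$ and
\[
w_k(t,x)=-\int_0^1\tau^{k-1}
\bigl(e^{-\varphi}L(e^\varphi w_{k-1})\bigr)(\tau t,x_\tau)\,d\tau .
\]
Then $(W+k)w_k=-e^{-\varphi}L(e^\varphi w_{k-1})$, and
\eqref{eq:transport} telescopes:
\[
L\sum_{k=0}^de^\varphi w_kE_k=\delta_{(0,y)}+L(e^\varphi w_d)E_d .
\]
By Lemma \ref{lem:geom}, $\varphi$ is tame. So $e^{-\varphi}Le^\varphi$
preserves tame functions, and every $w_k$ is tame.

Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
H(t,x,y)=\chi(t^2-r^2)\sum_{k=0}^de^\varphi w_kE_k,\qquad
LH=\delta_{(0,y)}+R .
\]
The function $E_d$ is $C^1$, and every $E_k$ is smooth where the cutoff
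varies. Hence $R$ is $C^1$, supported in $r\le t\le r+1$, and
\begin{equation}\label{eq:R}
|R|+|\partial_tR|\le C(1+r)^C\omega(x,y),\qquad
\omega=e^\varphi|_{t=r}=\Theta^{-1/2}e^{-\int_{[y,x]}a}.
\end{equation}

\emph{Step 2: summation over $\Gamma$.} Write $r_h=\dist(hx,y)$. We claim
that for every $m$,
\begin{equation}\label{eq:series}
\sup_{x,y\in D}\ \sum_{h\in\Gamma}(1+r_h)^me^{-\sigma r_h}\omega(hx,y)
<\infty .
\end{equation}
Suppose $1\le n\le r_h<n+1$, and let $\rho$ be the initial direction of
$[y,hx]$. By Lemma \ref{lem:geom}(iii) and \eqref{eq:Ju},
$\omega(hx,y)\le Cn^Ce^{S_na^u(\rho)}$. Moreover $\rho\in X_n(k)$ for some
$k$ with $\dist(kD,hD)\le1$, and each $k$ arises from a bounded number of
$h$. These terms therefore contribute at most
$Cn^{C+m}e^{-\sigma n}Z_n(X,a^u)$. This is summable in $n$ by Lemma
\ref{lem:count}, which proves the claim.

The kernels $H$ and $R$ depend continuously on $y$ and are invariant under
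the diagonal action of $\Gamma$. The locally finite sums
$\sum_hH(t,hx,y)$ and $\sum_hR(t,hx,y)$ define operators on $M$, still
denoted by $H$ and $R$. For $F\in C^\infty(M)$, the distribution $HF$
vanishes for $t<0$ and satisfies $LHF=\delta(t)F+RF$. By uniqueness, it is
the solution with Cauchy data $(0,F)$ and source $RF$. The kernel of $R$ is
bounded for bounded $t$, so the energy inequality gives
\begin{equation}\label{eq:short}
\|\partial_tHF(t)\|\le C\|F\|,\qquad0<t\le3 .
\end{equation}

\emph{Step 3: the Laplace transform.} Let $\sigma\le\Re z\le1$ and
$|z|\ge1$. We use that a bounded kernel on $M$ defines a bounded operator on
$L^2(M)$. One integration by parts in $t$, together with
\eqref{eq:R}--\eqref{eq:short}, gives
\[
\|\widehat R(z)\|\le C|z|^{-1},\qquad
\bigl\|\widehat{(1-\theta)H}(z)\bigr\|\le C|z|^{-1}.
\]
On the support of $\theta H$ we have $r\ge1$. There we use
$j_\alpha(t^2-r^2)=(t+r)^\alpha j_\alpha(t-r)$ to write, on the cover,
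\[
\theta H=\sum_{k=0}^dA_k(t,x,y)\,j_{k-(d-1)/2}(t-r).
\]
The $A_k$ are smooth and supported in $|t-r|\le1$, and each of their
$t$-derivatives is $O((1+r)^C\omega)$. The Fourier transform of $j_\alpha$
is homogeneous of degree $-\alpha-1$. So that of its product with a test
function is $O(|\xi|^{-\alpha-1})$ for $|\xi|\ge1$, with a constant
controlled by finitely many derivatives of the test function. Hence
\[
|\widehat{\theta H}(z,x,y)|\le
C|z|^{(d-3)/2}(1+r)^Ce^{-\sigma r}\omega(x,y).
\]
Summing by \eqref{eq:series}, we get
$\|\widehat H(z)\|\le C|z|^{(d-3)/2}$.

For $x,y$ in compact subsets of $\tM$, the kernel $H$ has compact support in
$t$. Thus $P(z)\widehat H=\delta_y+\widehat R$ on the cover. The bounds
above allow us to sum this identity over $\Gamma$, which gives
$P(z)\widehat H(z)=I+\widehat R(z)$ on $M$. By elliptic regularity,
$\widehat H(z)$ maps $L^2$ to $H^2$. For large $|z|$ we have
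$\|\widehat R(z)\|\le\frac12$, so $\widehat H(I+\widehat R)^{-1}$ is a right
inverse of $P(z)$. It is the inverse because $P(z)$ has index zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
What remains is the usual contour shift. By Proposition \ref{prop}, each
half-plane $\Re z\ge\sigma$ with $\sigma>\Pr(a^u)$ contains finitely many
poles. So $G>0$ by Section \ref{sec:spec}. Take $\sigma=-G+\eps$. Then
$\sigma>\Pr(a^u)$, and $0$ is the only pole in $\Re z\ge\sigma$.

Let $u$ be a solution with smooth data, and put $v=\theta u$. The function
$F=Lv=[L,\theta]u$ is supported in $2\le t\le3$. The energy inequality for
$u,\partial_tu,\dots,\partial_t^du$ bounds the first $d$ time derivatives of
$F$ in $L^2$ by $C\|\bu\|_{\cH^d}$. Hence
\[
\|\widehat F(z)\|\le C(1+|z|)^{-d}\|\bu\|_{\cH^d},\qquad
\sigma\le\Re z\le1 .
\]
The identity $\widehat v=P(z)^{-1}\widehat F$, valid for $\Re z>0$,
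continues $\widehat v$ to this strip. The pair
$(\nabla\widehat v,z\widehat v)$ is holomorphic there, since the pole at $0$
is simple with constant residue. Pairing $P(z)\widehat v=\widehat F$ with
$\widehat v$ gives
$\|\nabla\widehat v\|\le C|z|\|\widehat v\|+\|\widehat F\|$ for $|z|\ge1$.
By Proposition \ref{prop}, throughout the strip,
\[
\|\nabla\widehat v\|+\|z\widehat v\|\le
C(1+|z|)^{-(d+1)/2}\|\bu\|_{\cH^d}.
\]
This is integrable on vertical lines, as $d\ge2$. We invert the Laplace
transform on $\Re z=1$ and move the contour to $\Re z=\sigma$, obtaining
\[
E(u,t)^{1/2}\le Ce^{\sigma t}\|\bu\|_{\cH^d}
\]
for $t\ge3$. The bound extends to $t\ge0$ by monotonicity of the energy, and
to all data in $\cH^d$ by density. This is \eqref{eq:decay} for $s\ge d$.
For $0<s<d$, interpolate the linear map
$\bu\mapsto(\nabla u,\partial_tu)(t)$ between this bound and
$E(u,t)^{1/2}\le C\|\bu\|_{\cH^0}$.\qed

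\appendix
\section{Geodesic segments in negative curvature}

We prove Lemma \ref{lem:geom}. The curvature tensor $\Rm$ of $\tM$ and all
its covariant derivatives are bounded. By polarization and the Ricci
identities, it therefore suffices for (i) and (ii) to bound derivatives
along unit speed geodesics $\lambda\mapsto x(\lambda)$.

Put $c(\tau,\lambda)=x(\lambda)_\tau$, $T=\partial_\tau c$ and
$V_k=\nabla_\lambda^{k-1}\partial_\lambda c$, and write a prime for
$\nabla_\tau$. Then $|T|=r$, $T'=0$ and $\nabla_\lambda T=V_1'$. All the
$V_k$ vanish at $\tau=0$. At $\tau=1$ we have $|V_1|=1$, and $V_k=0$ for
$k\ge2$. Differentiating the Jacobi equation in $\lambda$ gives
\[
V_k''+\Rm(V_k,T)T=F_k .
\]
Here $F_1=0$, and $F_k$ is a polynomial expression in $T$, the covariant
derivatives of $\Rm$, and the $V_j$, $V_j'$ with $j<k$.

Since the curvature is negative, $|V_k|''\ge-|F_k|$ wherever $V_k\ne0$. The
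maximum principle on $[0,1]$ gives
\[
\sup|V_k|\le1+\sup|F_k| .
\]
The equation then bounds $V_k''$, and
$\sup|V_k'|\le2\sup|V_k|+\sup|V_k''|$. By induction, all $V_k$ and $V_k'$
are bounded by polynomials in $r$. Commuting derivatives, the same holds for
all $\nabla_\lambda^kT$. The chain rule now gives (i).

Since $\frac12\nabla r^2=T|_{\tau=1}$, the function $r^2$ is tame. So is
$m=\frac12\Delta r^2-d=r\partial_r\log\Theta$, which vanishes at $y$. An
integration by parts gives
\[
\log\Theta(x)=\int_0^1m(x_\tau)\frac{d\tau}\tau
=\int_0^1|\log\tau|\,\langle\nabla m(x_\tau),T\rangle\,d\tau ,
\]
and (ii) follows.

For (iii), let $B$ be the Busemann function of the backward endpoint of the
geodesic through $\rho$, normalized by $B(y)=0$. It is $C^2$, and $r-B\ge0$
with equality along the ray from $y$ through $x$. Hence
$\Delta r\ge\Delta B$ on this ray, away from $y$. The left side is
$\partial_r\log(r^{d-1}\Theta)$. The right side is the logarithmic
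derivative of the determinant of the unstable Jacobi fields, normalized at
$y$. This determinant is comparable to $1/J^u_r(\rho)$, because $d\pi$ is
uniformly bi-Lipschitz on the unstable spaces. Integrating from $1$ to $r$
gives $r^{d-1}\Theta\ge C^{-1}/J^u_r(\rho)$.\qed

\end{document}
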